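\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\hW}{\widehat W}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\rmd}{\mathrm d}

\begin{document}

\title[Subcritical polarisations are uniruled]{Subcritical polarisations
of symplectic manifolds are uniruled by lines}
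\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a closed symplectic manifold is uniruled by spheres of degree
one whenever it contains a Donaldson hypersurface with subcritical or flexible
complement. This answers a question of Biran and Cieliebak. The complement
turns out to be a Poincar\'e complex of even dimension~$2m$. We deduce that a
subcritical K\"ahler polarisation of complex dimension $n\geq 4m-1$ is a
projective bundle with a hyperplane subbundle, and we list all possibilities
for $n\leq 8$.
\end{abstract}

\subjclass[2020]{53D35, 53D40, 53D45, 14J45, 32Q28}

\maketitle

\section{Polarisations and their complements}
Throughout, $(M,\omega)$ is a closed, connected, integral symplectic manifold
of dimension~$2n$, and $\Sigma\subset M$ is a \textbf{Donaldson hypersurface}:
a closed symplectic submanifold whose Poincar\'e dual $h\in H^2(M)$ is $d$
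times an integral lift of~$[\omega]$. One calls $(M,\Sigma)$ a
\textbf{polarisation} of degree~$d$. A \emph{K\"ahler} polarisation is a
projective manifold with a smooth ample divisor.

Removing a standard neighbourhood of $\Sigma$ leaves a Liouville domain $W$
whose boundary is the Boothby--Wang bundle over~$\Sigma$, see
\cite[Proposition~5]{giro17} and \cite[Lemma~2.2]{dili19}. The polarisation is
\textbf{subcritical} or \textbf{flexible} if $W$ is Liouville homotopic to a
Weinstein domain with that property. In either case the symplectic cohomology
$SH^*(W;\Z)$ vanishes \cite{ciel02,musi18}.

A \textbf{line} is a holomorphic sphere on which $h$ takes the value~$1$.
Lines are simple and cannot break. The genus zero Gromov--Witten invariants
$\GW_A$ with $h(A)=1$ are therefore integers defined by the classical methods
of~\cite{mcsa12}. We say that $M$ is \textbf{uniruled by lines} if one of these
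invariants with a point constraint is non-zero.

Finally, we call $W$ a \textbf{Poincar\'e complex} of dimension $k$ with
fundamental class $\beta\in H_k(W;\Z)$ if the cap product with $\beta$ is an
isomorphism $H^*(W;\cL)\rightarrow H_{k-*}(W;\cL)$ for every local
system~$\cL$.

\section{The structure of subcritical polarisations}
Biran and Cieliebak~\cite{bici01} introduced subcritical polarisations in the
K\"ahler setting. They conjectured that the degree is always one, and they asked
whether $M$ is always uniruled. Geiges, Sporbeck and Zehmisch~\cite{gsz21}
settled the first problem by a homological argument. For the second,
He~\cite[Theorem~1.7]{he13} gave an argument in the framework of symplectic
field theory, assuming that $M$ is K\"ahler and $c_1(W)=0$. For projective~$M$,
the existence of some covering family of rational curves can also be extracted
from work of McLean~\cite{mcle14} and Zhou~\cite{zhou21}.

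Our first theorem answers the question for all symplectic manifolds. It also
determines the degree and the Chern number of the curves, and it shows that
very few subcritical domains occur as complements.

\begin{thm}
\label{thm:main}
Let $(M,\Sigma)$ be a polarisation with $SH^*(W;\Z)=0$, for instance a
subcritical or a flexible one.
\begin{itemize}
\item[(a)] $W$ is a Poincar\'e complex of even dimension~$2m$.
\item[(b)] For one of its two fundamental classes $\beta$ we have
\[ \sum_A\GW_A(\beta,\pt)=1,\]
where $A\in H_2(M)$ runs over the classes with $h(A)=1$ and $c_1(A)=n-m+1$.
In particular, $M$ is uniruled by lines, and $d=1$.
\item[(c)] There are isomorphisms of graded abelian groups
\[ H^*(M)\cong H^*(W\times\CP^{n-m}),\qquad
H^*(\Sigma)\cong H^*(W\times\CP^{n-m-1}).\]
\end{itemize}
\end{thm}

In the K\"ahler case this leads to a classification. We call $(M,\Sigma)$ a
\textbf{scroll} over a projective manifold $Y$ if
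$(M,\Sigma)\cong(\PP(E),\PP(E'))$ for an exact sequence
$0\rightarrow\cO_Y\rightarrow E\rightarrow E'\rightarrow 0$ of vector bundles
with $E$ ample; here $\PP$ denotes the bundle of one-dimensional quotients. The
complement $M\setminus\Sigma$ is then a bundle of affine spaces over~$Y$, so
$W\simeq Y$.

\begin{thm}
\label{thm:kaehler}
Let $(M,\Sigma)$ be a subcritical K\"ahler polarisation of complex
dimension~$n$, and let $2m<n$ be the dimension of the Poincar\'e complex~$W$.
Then $K_M+(n-m+1)\Sigma$ is nef and defines the contraction
$\varphi\co M\rightarrow Y$ of an extremal ray, with $\dim_{\C}Y\leq m$. The
general fibre is a Fano manifold of Picard number one and index $n-m+1$.
\begin{itemize}
\item[(a)] If $\dim Y<m$, then $n+3\dim Y\leq 4m-2$.
\item[(b)] If $\dim Y=m$ and $n\geq 3m-3$, then $(M,\Sigma)$ is a scroll
over~$Y$. In particular, $(M,\Sigma)$ is a scroll whenever $n\geq 4m-1$.
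\item[(c)] If $m\leq 3$, which is automatic for $n\leq 8$, then $(M,\Sigma)$ is
a scroll or one of the following:
\begin{itemize}
\item[(i)] $M$ is the Grassmannian $\Gr(2,5)$ or a hyperplane section of it;
\item[(ii)] $M$ is a linear section of codimension at most $3$ of the spinor
tenfold;
\item[(iii)] $n=7$, $Y$ is a curve, and the general fibre is $\Gr(2,5)$.
\end{itemize}
In these cases $\Sigma$ cuts the general fibre in a hyperplane section.
\end{itemize}
\end{thm}

Biran and Jerby~\cite{bije13} showed that a smooth hyperplane section of a
manifold $M\subset\CP^N$ is a subcritical polarisation if the dual variety of
$M$ has codimension $k+1\geq 2$. Hence all cases in (c) occur, and the bound
$n\geq 4m-1$ is sharp for $m=2,3$. For such dual defective manifolds, Landman
proved that $n-k$ is even, and Ein \cite{ein86,ein85} proved that $M$ is covered
by lines of Chern number $(n+k+2)/2$ and is a projective bundle if $k\geq n/2$.
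The contraction $\varphi$ was found in that setting by Beltrametti, Fania and
Sommese~\cite{bfs92}. With $k=n-2m$, our theorems show that all these phenomena
follow from the symplectic geometry of the complement. No projective embedding
is needed, and $\Sigma$ need not move in a linear system.

\begin{cor}
\label{cor:cylinder}
Let $V$ be a Stein manifold of finite type, and $(M,\Sigma)$ a K\"ahler
polarisation with $M\setminus\Sigma$ biholomorphic to $V\times\C^k$, $k\geq 1$.
Then $V$ is a Poincar\'e complex of even dimension. If $k\geq\dim_{\C}V-1$, then
$(M,\Sigma)$ is a scroll over a projective manifold homotopy equivalent to~$V$.
\end{cor}

When $V$ is a point, this is the theorem of Li and Zhou~\cite{lizh24} on
compactifications of~$\C^n$. For $m=0$, the invariant in
Theorem~\ref{thm:main}(b) is the one from which Zhou~\cite{zhou26} recognises
homotopy projective spaces.

The proof of Theorem~\ref{thm:main} uses Floer cylinders that cross $\Sigma$
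exactly once. On the orbits at infinity, the resulting chain map is simply a
rotation by the Reeb flow, and hence invertible. On the orbits inside $W$ it
counts lines. If symplectic cohomology vanishes, this count must be invertible
as well. Rotating orbits by a loop goes back to Seidel~\cite{seid97} and was
applied to periodic Reeb flows by Uebele~\cite{uebe19}. Floer solutions crossing
a divisor, and their relation to Gromov--Witten invariants, appear in the work of
Ganatra--Pomerleano~\cite{gapo21}; see also~\cite{dili19}. We need neither
monotonicity nor virtual techniques. Theorem~\ref{thm:kaehler} then follows from
Mori theory and a Barth-type statement for Fano manifolds.

\section{The line homomorphism}
\label{section:line}
Scale the Liouville form $\lambda$ on $W$ so that the Reeb flow $\psi_t$ of
$\alpha=\lambda|_{\partial W}$ is a free action of $S^1=\R/\Z$. The completion
$\hW$ is obtained by attaching the \emph{end}
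$\bigl([1,\infty)\times\partial W,r\alpha\bigr)$. A compatible almost complex
structure $J_\Sigma$ on $\Sigma$ lifts to $\ker\alpha$. We extend the lift to a
structure $J_0$ on the end that sends $r\partial_r$ to the Reeb vector field.

We identify $\hW$ with $M\setminus\Sigma$ in such a way that
$r^{-2\pi}e^{-2\pi i\theta}$ is a linear coordinate on the fibres of the normal
bundle of~$\Sigma$, where $\theta$ is the Reeb coordinate. Then $J_0$ extends
smoothly over~$\Sigma$, and the projection to $\Sigma$ is holomorphic. For
$R>1$, replace $r\alpha$ by $f(r)\alpha$, where $f'>0$, $f(r)=r$ for $r\leq R$,
and $f(r)=\mathrm{const}-r^{-4\pi}$ for large~$r$. The differential of the
resulting form extends to a symplectic form $\omega_R$ on~$M$, compatible
with~$J_0$. Up to diffeomorphism, $\omega_R$ is a positive multiple
of~$\omega$. In particular, $h\geq 1$ on all non-constant holomorphic spheres.

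Choose $J_\Sigma$ generically, and extend $J_0$ generically over $W$ to a
compatible structure~$J$. Then every line not contained in $\Sigma$ is regular.
For lines meeting the interior of $W$ this holds by genericity. Any other line
projects to a line in~$\Sigma$, which is regular, and in the normal direction we
have a Cauchy--Riemann operator on a line bundle of degree one, which is
surjective.

A line not contained in $\Sigma$ meets $\Sigma$ in a single point, and the
complement of this point in its domain is an affine line. Let $\cN_A$ be the
space of such lines in the class~$A$, together with two points $p_0,p_1$ of the
affine line, possibly equal. This is an oriented manifold of dimension
$2n+2c_1(A)-2$. By Gromov compactness it is empty for all but finitely many~$A$,
and the evaluation map $(\ev_0,\ev_1)\co\cN_A\rightarrow\hW\times\hW$ is proper.

The segment from $p_0$ to $p_1$ defines a homotopy from $\ev_0$ to $\ev_1$
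in~$\hW$. It identifies $\ev_0^*\cL$ with $\ev_1^*\cL$ for every local system
$\cL$ on~$\hW$. So we may define
\[ \ell_A:=(\ev_1)_!\,\ev_0^*\co H^j_c(\hW;\cL)\longrightarrow
H^{j-2c_1(A)+2}(\hW;\cL).\]
The push-forward makes sense because $\ev_1$ is proper on $\ev_0^{-1}(C)$ for
each compact set~$C$. We call $\ell:=\sum_A\ell_A$ the \emph{line homomorphism}.

\begin{lem}
\label{lem:ell}
\begin{itemize}
\item[(i)] For $a\in H^*(\hW;\cL)$ and $b\in H_c^*(\hW;\Z)$ we have
$\ell_A(a\cup b)=a\cup\ell_A(b)$.
\item[(ii)] If $b\in H_c^{2c_1(A)-2}(\hW;\Z)$ is Poincar\'e dual to
$\beta\in H_*(W)$, then $\ell_A(b)=\GW_A(\beta,\pt)$ in $H^0(\hW)=\Z$.
\item[(iii)] For $\cL=\Z$, the map $\ell$ factors through the restriction
$H^*(M)\rightarrow H^*(\hW)$, and also through the natural map
$H^*_c(\hW)\rightarrow H^*(M)$.
\end{itemize}
\end{lem}

\begin{proof}
The homotopy gives $\ev_0^*a=\ev_1^*a$, so (i) is the projection formula.
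Statement (ii) is the definition of the invariant, since lines in $\Sigma$ miss
constraints placed in~$W$. For (iii), let $p_1$ or $p_0$, respectively, range
over the whole line, and note that the lines meeting a compact subset of $\hW$
form a compact space.
\end{proof}

\section{Floer cylinders with a pole}
The aim of this section is the following result.

\begin{prop}
\label{prop:iso}
If $SH^*(W;\Z)=0$, then $\ell\co H^*_c(\hW;\cL)\rightarrow H^*(\hW;\cL)$ is an
isomorphism for every local system~$\cL$.
\end{prop}

We use the conventions $\iota_{X_H}\rmd\lambda=-\rmd H$ and
$\cA_H(x)=\int H_t(x)\,\rmd t-\int x^*\lambda$. On the cylinder
$Z=\R\times S^1$, with coordinate $z=s+it$ and complex structure~$j$, inputs sit
at $s=+\infty$. The Floer complex $CF(H)$ is the direct sum of the groups
$\cL_{x(1/2)}$ over all $1$-periodic orbits~$x$. Cylinders act with their usual
signs by parallel transport along $\R\times\{1/2\}$. The pair-of-pants product
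makes $SH^*(W;\cL)$ a unital module over $SH^*(W;\Z)$, cf.~\cite{ritt13}; one
transports $\cL$ along an arc from the module input to the output. Thus
$SH^*(W;\cL)=0$.

Let $\chi\geq 0$ be a function on $S^1$ with integral $1$ that vanishes for
$|t|\leq 1/4$. Let $g$ be a convex function with $g(r)=-r/2$ for $r\leq 2$, with
$g'\rightarrow\infty$, and with $g''>0$ wherever $g'\in\Z$. On the end, define
$H$ by perturbing $\chi(t)g(r)$ slightly near the levels where $g'\in\Z$, and
only for $|t|>1/4$, so that the orbits become non-degenerate. Put
\[ H'_t=H_t\circ\psi_t^{-1}+r.\]
Extend $H$ and $H'$ over $W$ as non-degenerate Hamiltonians. Both $CF(H)$ and
$CF(H')$ compute $SH^*(W;\cL)$, so they are acyclic.

Call an orbit \emph{inner} if it lies in~$W$, and \emph{outer} otherwise. The
outer orbits $x$ of $H$ correspond to the outer orbits
$\psi x:=\psi_t(x(t))$ of~$H'$. We set
\[ \mathfrak a(x)=\mathfrak a(\psi x):=\cA_H(x),\]
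and $\mathfrak a:=0$ on inner orbits. On an outer orbit, $\mathfrak a$ is close
to $g(r)-rg'(r)$. Hence it is negative, and it tends to $-\infty$ as the orbits
go to infinity. Fix levels $r_0\in(1,2)$ and $r_i\rightarrow\infty$ away from
the orbits and the perturbations.

Let $z_0=0\in Z$, and let $D$ be the disc of radius $1/4$ around it. Choose a
smooth map $\sigma+i\theta\co Z\setminus\{z_0\}\rightarrow\C/i\Z$ such that
$\sigma\geq 0$, $\sigma=0$ outside~$D$, and
\[ \theta=0\ \text{for}\ s\geq 1,\qquad \theta=t\ \text{for}\ s\leq-1,\qquad
\sigma+i\theta=-\tfrac{1}{2\pi}\log z\ \text{near}\ z_0.\]
The three winding numbers are compatible, so such a map exists. Set
\[ G_z(r,y)=\bigl(e^{\sigma(z)}r,\psi_{\theta(z)}(y)\bigr),\qquad
\eta=\rmd\theta+\rmd\sigma\circ j.\]
The $1$-form $\eta$ vanishes near~$z_0$. On the end of $\hW$ we define the
Hamiltonian-valued $1$-form
\[ K=(H_t\circ\psi_\theta^{-1})\,\rmd t+r\eta.\]
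Extend it over $W$ so that it vanishes near $z_0$ and equals $H\,\rmd t$ for
$s\geq 1$ and $H'\,\rmd t$ for $s\leq-1$. Choose compatible structures $J_z$
that equal $J$ for $z\in D$, and equal $J_0$ on $\{1\leq r\leq 2\}$ and near all
levels~$r_i$. Subject to these conditions we perturb $J_z$, and $K$ over~$W$,
generically. As usual, exponentially decaying perturbations are allowed on the
ends of~$Z$.

A \emph{cylinder with a pole} is a map $u\co Z\rightarrow M$ that meets $\Sigma$
only at~$z_0$, does so transversely, satisfies
\begin{equation}
\label{eqn:floer}
(\rmd u-X_K)^{0,1}=0,
\end{equation}
and is asymptotic to orbits $x$ of $H$ at $+\infty$ and $x'$ of $H'$
at~$-\infty$.

Wherever $r\circ u>1$, put $v(z)=G_z^{-1}u(z)$, a point of the symplectisation
$(0,\infty)\times\partial W$. Near~$z_0$, the normal component of $u$ is a
holomorphic section with a simple zero, and $G_z^{-1}$ divides it by~$z$. So $v$
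extends smoothly over~$z_0$. The form
$\rmd\sigma\otimes r\partial_r-(\rmd\sigma\circ j)\otimes X_r$ is complex linear
with respect to~$J_0$. Therefore \eqref{eqn:floer} becomes Floer's equation
\[ (\rmd v-X_H\otimes\rmd t)^{0,1}=0\]
with respect to the compatible structures $G_z^*J_z$. In particular, each outer
orbit $x$ gives a \emph{trivial} cylinder with a pole, $u(z)=G_z(x(t))$, with
$x'=\psi x$.

\begin{lem}
\label{lem:estimate}
Let $u$ be a cylinder with a pole.
\begin{itemize}
\item[(i)] If $x$ is inner, then $x'$ is inner and $r\circ v\leq r_0$.
\item[(ii)] If $x$ and $x'$ are outer, then
$\mathfrak a(x')\geq\mathfrak a(x)$, with equality only if $u$ is trivial.
\item[(iii)] If $x$ and $x'$ lie below the level $r_i$, then
$r\circ v\leq r_i$.
\end{itemize}
The same holds for the Floer trajectories of $H$ and $H'$, with $v=u$ and
$v=\psi_t^{-1}u$, respectively.
\end{lem}

\begin{proof}
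We use the integrated maximum principle of \cite{abse10}, in the form of
\cite[Lemma~2.2]{cioa18}. By an arbitrarily small change of the levels we may
assume that they are regular values of $r\circ v$. The set
$S=\{r\circ v\geq r_0\}$ is closed in~$Z$, since $r\circ u\geq r\circ v$. By
Stokes's theorem, the energy of $v|_S$ is
\[ E(v|_S)=\mathfrak a(x')-\mathfrak a(x)
+\int_{\partial S}\bigl(v^*\lambda-H(v)\,\rmd t\bigr).\]
Along the level $r_0$ we have $H=\lambda(X_H)$ and $\lambda\circ J_0=\rmd r$. So
the integrand equals $-\rmd r\circ\rmd v\circ j$, which is negative on the
oriented boundary of~$S$. Hence $\mathfrak a(x')\geq\mathfrak a(x)$, and
equality forces $\partial S=\emptyset$ and $E(v|_S)=0$. This proves (i)
and~(ii).

For (iii), apply the same argument to the compact set
$S=\{r\circ v\geq r_i\}$. Along this level $H-\lambda(X_H)$ is a constant
multiple of $\chi(t)$, and $\int_{\partial S}\chi\,\rmd t=0$. So $S$ is empty.
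\end{proof}

Thus the inner orbits span subcomplexes $CF_0(H)$ and $CF_0(H')$. They are the
Floer complexes of Hamiltonians that are linear on the end, with mean slopes
$-1/2$ and $1/2$, respectively.

\begin{lem}
\label{lem:T}
Counting rigid cylinders with a pole defines a chain map
$T\co CF(H)\rightarrow CF(H')$. It restricts to a quasi-isomorphism
$T_0\co CF_0(H)\rightarrow CF_0(H')$.
\end{lem}

\begin{proof}
For generic data all non-trivial cylinders with a pole are regular. The trivial
ones are regular as well. Indeed, the substitution $u=Gv$ identifies the kernel
of the linearised problem, including the constraint $u(z_0)\in\Sigma$, with the
kernel of the linearised Floer operator at the constant trajectory $v=x(t)$.
This kernel is zero. The index is zero too, since the pole contributes $2$ and
the constraint $-2$.

Fix $x$ and~$x'$. By Lemma~\ref{lem:estimate}(iii), outside any neighbourhood of
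$z_0$ the cylinders stay in a compact subset of~$\hW$. Over~$D$, the vector
fields in $X_K$ are multiples of the Reeb vector field on the end, and so they
extend to Hamiltonian vector fields on $(M,\omega_R)$ for large~$R$. The
$\omega_R$-area is determined by $x$, $x'$ and the intersection number
with~$\Sigma$. So the energy is bounded, Gromov--Floer compactness applies, and
by exactness bubbles can form only at~$z_0$.

The total intersection number with $\Sigma$ is one. If bubbling occurs, there is
therefore a single bubble, which is a line, and the principal component avoids
$\Sigma$. In particular, the line is not contained in~$\Sigma$. If the original
moduli space has dimension~$k$ and the line has class~$A$, the principal
component has index at most $k+2-2c_1(A)$. Attaching a line at $z_0$ adds
$2c_1(A)-4$ to the dimension. These configurations thus have dimension at most
$k-2$, and generically they do not occur for $k\leq 1$. Hence $T$ is a chain
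map.

By Lemma~\ref{lem:estimate}(i), $T$ preserves the subcomplexes. By~(ii), the
induced map on the quotient complexes sends the summand of $x$ isomorphically to
that of~$\psi x$, up to terms with larger~$\mathfrak a$. Only finitely many
orbits have $\mathfrak a$ above a given value, so this map is bijective. Since
$CF(H)$ and $CF(H')$ are acyclic, the five lemma shows that $T_0$ is a
quasi-isomorphism.
\end{proof}

There are no closed Reeb orbits of period at most~$1/2$. So we have the PSS
isomorphisms \cite{pss96,ritt13}
\[ \Phi\co H(CF_0(H))\longrightarrow H_c^*(\hW;\cL),\qquad
\Phi'\co H^*(\hW;\cL)\longrightarrow H(CF_0(H')),\]
defined by Floer planes with a marked point. The next lemma completes the proof
of Proposition~\ref{prop:iso}.

\begin{lem}
\label{lem:compare}
On cohomology, $T_0$ equals $\Phi'\circ\ell\circ\Phi$ up to sign.
\end{lem}

\begin{proof}
Replace $K$ by $r(\eta-\chi\,\rmd t/2)$ and $J_z$ by $J_0$ on the whole end
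of~$\hW$. Lemma~\ref{lem:estimate}(i) applies to both sets of data, so $T_0$ is
unchanged. Now deform the data and pinch two circles, one on each side of~$z_0$,
so that $Z$ degenerates to a plane, a sphere containing~$z_0$, and another plane.
On the planes we end with the data defining $\Phi$ and~$\Phi'$, and on the
sphere with $K=0$ and $J_z=J$. During the deformation we keep $K=0$ and $J_z=J$
near~$z_0$. On the end of $\hW$ we keep $J_z=J_0$, and $K$ equal to $r$ times a
$1$-form on the domain.

For compactness we argue in~$M$, where the linear Hamiltonians acquire $\Sigma$
as a Morse--Bott family of constant orbits. A Gromov--Floer limit is a chain of
principal components, with bubble trees attached. We call the nodes and periodic
orbits between consecutive principal components \emph{junctions}, and the
component carrying $z_0$ \emph{central}. Every component has an intersection
number with~$\Sigma$, and these numbers add up to one.

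All contributions to this sum are non-negative. A component in $\Sigma$ is a
$J_\Sigma$-holomorphic sphere, because $X_K$ vanishes on~$\Sigma$. The other
components meet $\Sigma$ positively at interior points and nodes. It remains to
consider an end of such a component that converges to a point of~$\Sigma$. Let
$\kappa=\pm 1/2$ be the mean slope on this end. The projection to $\Sigma$ is
holomorphic and extends over the puncture. The normal component $\xi$ tends to
zero, and after a single-valued change of phase, $e^{-2\pi\kappa s}\xi$ is
holomorphic. In a holomorphic coordinate $w$ centred at the puncture,
$e^{-2\pi\kappa s}=|w|^{\pm 1/2}$. So the singularity is removable, and the
contribution is non-negative. It is positive if the exponent is $+1/2$, that is,
at a negative end for $H$ and at a positive end for~$H'$.

Suppose a junction between the input and the central component lies
on~$\Sigma$. Then the component preceding the first such junction contributes at
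least one. Likewise, if a junction between the central component and the output
lies on~$\Sigma$, the component following the last such junction contributes at
least one. If the central component is not contained in~$\Sigma$, then it
contributes at least one together with its bubbles, because of the constraint
at~$z_0$. If it is contained in~$\Sigma$, there are junctions on $\Sigma$ on
both sides. In every case, a junction on $\Sigma$ forces a total of at least
two.

Hence all junctions lie in~$\hW$, and the only possible bubble is a single line
attached at~$z_0$. As in Lemma~\ref{lem:T}, this happens in codimension two. The
standard gluing argument of \cite{pss96} therefore shows that $T_0$ is chain
homotopic to the count of configurations consisting of a plane for~$\Phi$, a
line, and a plane for~$\Phi'$, joined at two distinct points $p_0,p_1$ of the
affine line. The locus $p_0=p_1$ has codimension two in $\cN_A$ and does not
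contribute. On the line, the arc used for parallel transport becomes a path from
$p_0$ to $p_1$ in the affine part, so it is homotopic to the segment. Thus the
count induces $\Phi'\circ\ell\circ\Phi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Put $b=\ell^{-1}(1)\in H_c^*(\hW;\Z)$. By Proposition~\ref{prop:iso} and
Lemma~\ref{lem:ell}(i), the map $a\mapsto a\cup b$ is the inverse of $\ell$ for
every~$\cL$. We need to replace $b$ by a homogeneous class.

Let $\ell_q$ be the sum of the $\ell_A$ with $c_1(A)=q+1$, and let $b_q$ be the
component of $b$ in degree~$2q$. The integers $N_q=\ell_q(b_q)$ add up to~$1$,
and $\ell_q(a\cup b_q)=N_qa$. Suppose that $N_q\neq 0$ in a field~$\mathbb F$.
Then
\[ \cup\,b_q\co H^*(W;\mathbb F)\longrightarrow
H_c^{*+2q}(\hW;\mathbb F)\cong H_{2n-2q-*}(W;\mathbb F)\]
is injective, and hence bijective, since both sides have the same total
dimension. For $\mathbb F=\Q$ this shows that $2n-2q$ is the top degree of
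$H_*(W;\Q)$. So only one $N_q$ is non-zero, and it equals~$1$.

For this~$q$, the cup product with $b_q$ is bijective over every field, and
therefore over~$\Z$. Thus $b$ and $b_q$ are both free generators of the
$H^*(W;\Z)$-module $H_c^*(\hW;\Z)$, and they differ by a unit. It follows that
the cup product with $b_q$ is bijective for every~$\cL$. Set $m=n-q$, and let
$\beta\in H_{2m}(W)$ be Poincar\'e dual to~$b_q$. This proves~(a). By
Lemma~\ref{lem:ell}(ii), the equation $N_q=1$ is the formula in~(b). Since $d$
divides $h(A)=1$, we have $d=1$.

By Lemma~\ref{lem:ell}(iii), the restriction $H^*(M)\rightarrow H^*(\hW)$ is
split surjective, and $H_c^*(\hW)\rightarrow H^*(M)$ is split injective. The
exact sequences of the pairs $(M,\hW)$ and $(M,\Sigma)$ give
\[ H^j(W)\oplus H^{j-2}(\Sigma)\cong H^j(M)\cong
H^{j-2q}(W)\oplus H^j(\Sigma).\]
Finitely generated abelian groups can be cancelled from direct sums, so (c)
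follows by induction on~$j$.\qed

\section{Chains of lines}
From now on, dimensions of varieties are complex, and cohomology has rational
coefficients. Let $F$ be a projective manifold with an ample class~$h$. We
recall some facts about lines, that is, rational curves of $h$-degree one, from
\cite[Chapters II and~IV]{koll96}.
\begin{itemize}
\item[(L1)] Lines form finitely many proper families. Only finitely many lines
join two distinct points, and all lines through a general point are free.
\item[(L2)] If a family of lines of anticanonical degree $c$ covers~$F$, then
its members through any given point sweep out a set of dimension at least $c-1$.
All curves in this set are numerically proportional to these lines.
\item[(L3)] If $F$ has Picard number one and is covered by lines, then two
general points are joined by a chain of free lines
\cite[Corollary~IV.4.14]{koll96}.
\end{itemize}

Call a cohomology class on an irreducible variety $X$ \emph{negligible} if its
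image in the intersection cohomology $IH^*(X)$ is zero. On a smooth variety,
only the zero class is negligible.

\begin{lem}
\label{lem:negligible}
Let $a\in H^j(X)$.
\begin{itemize}
\item[(i)] If $a$ is negligible, so is its pull-back under any morphism of
irreducible varieties.
\item[(ii)] If $a$ vanishes on a smooth variety that maps properly and
generically finitely onto~$X$, then $a$ is negligible.
\item[(iii)] If $a$ is negligible on the complement of a proper closed subset
$S$ of codimension at least~$j$, then $a$ is negligible.
\end{itemize}
\end{lem}

\begin{proof}
Every morphism admits a homomorphism in intersection cohomology compatible with
the pull-back in ordinary cohomology \cite{bbfgk95,webe99}. This gives~(i).

If $\pi$ is a resolution, then $IC_X$ is a direct summand of $R\pi_*\Q$ by the
decomposition theorem~\cite{bbd82}. The composition
$\Q_X\rightarrow R\pi_*\Q\rightarrow IC_X$ is a non-zero multiple of the
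canonical map, since $IH^0(X)=\Q$. This proves (ii) for resolutions. The general
case follows by passing to a common cover, because proper, surjective,
generically finite maps of smooth varieties are injective on cohomology.

By the cosupport condition, the cohomology of $IC_X$ with supports in $S$
vanishes in degrees up to $\operatorname{codim}S$. So
$IH^j(X)\rightarrow IH^j(X\setminus S)$ is injective, which gives~(iii).
\end{proof}

The next lemma is modelled on Barth's theorem~\cite{bart70}, with the index in
place of the codimension.

\begin{lem}
\label{lem:barth}
Let $F$ be a Fano manifold of dimension $f$ and Picard number one that is
covered by lines, with $c_1(F)=ch$. Then $H^j(F)=h\cup H^{j-2}(F)$ for
$0<j<2c-f$.
\end{lem}

\begin{proof}
Let $C$ be the affine cone over $(F,h)$, and $L\subset C$ the complement of the
vertex. For a subvariety $V\subset F^k$, write $V^\times\subset L^k$ for its
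preimage. Given $a\in H^j(F)$, we denote by $a_i$ and $h_i$ the pull-backs of
$a$ and $h$ under a coordinate $x_i$ with values in~$F$. The classes $h_i$
vanish on~$V^\times$.

Consider chains of free lines from $x_0$ to~$x_N$, with the $i$th line joining
$x_{i-1}$ to~$x_i$. Evaluation maps on free lines are smooth. So the chains form
a smooth space, on which the maps that forget lines at either end are smooth. By
(L3), some irreducible component dominates $F\times F$ via $(x_0,x_N)$. On this
component, let $\Lambda_i$, $\Gamma_i$ and $\Delta_i$ be the closures of the
images of $(x_{i-1},x_i)$, of $(x_0,x_i)$, and of $(x_0,x_i,x_{i+1})$,
respectively. When the chain up to $x_i$ is fixed, $x_{i+1}$ moves in a set of
dimension $c-1$ by~(L1). Hence, for $1\leq i<N$,
\begin{equation}
\label{eqn:dim}
\dim\Gamma_i\geq f+c-1,\qquad \dim\Delta_i\geq f+2c-2.
\end{equation}

The variety $\Lambda_i$ is the generically finite image of $U\times_TU$, where
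$U\rightarrow T$ is a $\CP^1$-bundle of lines over a projective manifold. By the
Leray--Hirsch theorem, $a=a'+a''h$ on~$U$, with $a',a''\in H^*(T)$. Thus
$a_{i-1}-a_i=a''(h_{i-1}-h_i)$ on $U\times_TU$. By
Lemma~\ref{lem:negligible}(ii), $a_{i-1}-a_i$ is negligible
on~$\Lambda_i^\times$.

We claim that $a_0-a_i$ is negligible on~$\Gamma_i^\times$. For $i=1$ we have
just seen this. If it holds for~$i$, then
$a_0-a_{i+1}=(a_0-a_i)+(a_i-a_{i+1})$ is negligible on~$\Delta_i^\times$. This
class does not involve the middle coordinate, so it is defined on the closure
$X$ of $\Delta_i^\times$ in $L\times C\times L$. The complement
$X\setminus\Delta_i^\times$ is a copy of~$\Gamma_{i+1}^\times$. By
\eqref{eqn:dim}, its codimension is
\[ \dim\Delta_i+1-\dim\Gamma_{i+1}\geq 2c-1-f\geq j.\]
By Lemma~\ref{lem:negligible}(iii) the class is negligible on~$X$, and by (i) it
is negligible on~$\Gamma_{i+1}^\times$. This proves the claim.

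For $i=N$ we obtain $a\otimes 1=1\otimes a$ on $L\times L$. Since $j>0$, the
class $a$ vanishes on~$L$. By the Gysin sequence it is a multiple of~$h$.
\end{proof}

\section{Proof of Theorem~\ref{thm:kaehler}}
Put $q=n-m$ and $c=q+1$. By Theorem~\ref{thm:main} there is a class $A$ with
$h(A)=1$, $c_1(A)=c$ and $\GW_A(\beta,\pt)\neq 0$. So $M$ is covered by a family
of lines in the class~$A$. The lines in this class through a general point $x$
are free, hence regular. They sweep out a $q$-dimensional cycle $C_x$ with
\begin{equation}
\label{eqn:cone}
C_x\cdot\beta=\GW_A(\beta,\pt)\neq 0.
\end{equation}

We first construct~$\varphi$, following \cite{bsw92}. Let $\tau\geq c$ be the
least number such that $K_M+\tau\Sigma$ is nef, and consider any extremal ray on
which this divisor vanishes. Its length is at least~$\tau$. By the
Ionescu--Wi\'sniewski inequality~\cite{wisn91}, the components of non-trivial
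fibres of its contraction have dimension at least $\tau-1\geq q$. Since $2q>n$,
such a component meets the locus of lines through any of its points in a curve.
By (L2), the ray is spanned by~$A$. So $\tau=c$, the ray is unique, and its
contraction $\varphi$ is of fibre type.

The fibre $F$ through $x$ is a Fano manifold with $c_1(F)=ch$, and its index is
$c$ because it contains lines. Put $f=\dim F$ and
\[ \mu:=f-q=m-\dim Y.\]
Since $C_x$ lies in~$F$, we have $\mu\geq 0$. As $2c>f+2$, the Picard number of
$F$ is one by Wi\'sniewski's theorem~\cite{wisn90}.

(a) The class of $C_x$ in $H^{2\mu}(F)$ is not a multiple of~$h$. Otherwise its
class in $M$ would be a multiple of $h$ by the projection formula. It would then
vanish on~$W$, contrary to~\eqref{eqn:cone}. Thus
\begin{equation}
\label{eqn:primitive}
H^{2\mu}(F)\neq h\cup H^{2\mu-2}(F).
\end{equation}
If $\mu>0$, Lemma~\ref{lem:barth} gives $2\mu\geq 2c-f$. This is equivalent to
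$f\leq 4\mu-2$, and to $n+3\dim Y\leq 4m-2$.

(b) Now let $\mu=0$. Then $F=\CP^q$ by the Kobayashi--Ochiai
theorem~\cite{kooc73}, and $F\cdot\beta\neq 0$ by~\eqref{eqn:cone}. It suffices
to show that $\varphi$ is equidimensional. For then $Y$ is smooth and
$M=\PP(E)$ with $E=\varphi_*\cO(\Sigma)$, by \cite[Lemma~2.12]{fuji87}.
Moreover, $\Sigma$ contains no fibre, since every fibre has non-zero
intersection number with~$\beta$. So the section of $E$ defining $\Sigma$
vanishes nowhere.

Let $\overline Y$ be the closure of the family of general fibres in the Chow
variety of~$M$, and let $\overline U\subset\overline Y\times M$ be the universal
cycle, with fibres~$F_t$. By H\"oring and Novelli \cite[Theorem~1.3 and its
proof]{hono13}, the normalised pull-back of $\overline U$ to a resolution of
$\overline Y$ is a $\CP^q$-bundle~$U$. In particular, each $F_t$ is a finite
image of~$\CP^q$. If the birational map $\overline U\rightarrow M$ is finite, it
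is an isomorphism. The resulting morphism $M\rightarrow\overline Y$ contracts
the ray of~$A$, so the $F_t$ are the fibres of~$\varphi$, and we are done.

Suppose it is not finite. Then $\overline U\times_M\overline U$ has an
irreducible component $\mathcal T$ other than the diagonal, and
$\dim\mathcal T\geq n$ because $M$ is smooth. A general $F_t$ is a whole fibre
of $\varphi$ and meets no other~$F_{t'}$. So the image of $\mathcal T$ in
$\overline Y\times\overline Y$ has dimension at most $2m-2$, and for all
$(t,t')$ in this image we have
\[ \dim(F_t\cap F_{t'})\geq n-2m+2\geq m-1.\]
The fibres of $\overline U\rightarrow M$ are connected by Zariski's main
theorem. Hence, through a general point $(t_0,t_1,y)$ of $\mathcal T$ there is a
curve in $\mathcal T$ along which only $t_1$ varies. Pull back $U$ to a smooth
projective curve $B$ covering this curve. We obtain a $\CP^q$-bundle
$\cP\rightarrow B$ with a generically finite map to~$M$, so
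\begin{equation}
\label{eqn:volume}
\int_{\cP}h^{q+1}>0.
\end{equation}
The preimage of $F_{t_0}$ in $\cP$ contains an irreducible variety $Q$ that
dominates $B$ and has dimension $e\geq m$.

Let $a\in H^{2j}(M)$ with $1\leq j\leq m$. On $\cP$ we can write
$a=a'h^j+a''\varepsilon h^{j-1}$, where $\varepsilon$ is the class of a fibre
and $a',a''\in\Q$. The class $a-a'h^j$ vanishes on every fibre of~$U$. So its
product with $h^{e-j}$ evaluates to zero on all $e$-dimensional algebraic cycles
in~$F_{t_0}$, and
\[ 0=\int_Q(a-a'h^j)\,h^{e-j}=a''\int_Q\varepsilon h^{e-1}.\]
The last integral is positive. Hence $a''=0$, and $a$ pulls back to a multiple
of $h^j$ on~$\cP$.

Every class on $M$ of degree greater than $2m$ is a multiple of~$h$. Above
degree $n$ this follows from the hard Lefschetz theorem. In the remaining
degrees the class vanishes on~$W$, so it is the Gysin image of a class
on~$\Sigma$, which extends to $M$ by the Lefschetz hyperplane theorem;
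cf.~\cite{gsz21}. It follows that every class of even degree on $M$ pulls back
to a polynomial in $h$ on~$\cP$.

In particular, the Poincar\'e dual $b\in H^{2q}(M)$ of $\beta$ pulls back to
$(F\cdot\beta)\,h^q$. But $h\cup b=0$, because $\beta$ is represented in~$W$.
Since $F\cdot\beta\neq 0$, this contradicts~\eqref{eqn:volume}. The last
statement of (b) follows from the first and~(a).

(c) For $m\leq 3$ we have $n\geq 2m+1\geq 3m-3$, so (b) covers the case $\mu=0$.
For $\mu>0$ we have
\[ 2\mu+\dim Y<f\leq 4\mu-2,\]
which excludes $\mu=1$.

If $\mu=2$, then $F$ is a del Pezzo manifold, and either $Y$ is a point and
$f\in\{5,6\}$, or $Y$ is a curve and $f=6$. By Fujita's
classification~\cite{fuji90}, $F$ is a weighted complete intersection or a
linear section of $\Gr(2,5)$. A weighted complete intersection has the rational
cohomology of projective space below the middle degree, so it
violates~\eqref{eqn:primitive}. This gives (i) and~(iii).

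If $\mu=3$, then $M=F$ has index $n-2$, and $7\leq n\leq 10$. By the
classification of Mukai and Mella \cite{muka89,mell99}, $M$ is a weighted
complete intersection, or a linear section of $\Gr(2,6)$ or of the spinor
tenfold. In the first two cases $b_4=b_6$. By the hard Lefschetz theorem this
violates~\eqref{eqn:primitive}, and we are left with~(ii).\qed

\begin{proof}[Proof of Corollary~\ref{cor:cylinder}]
The completed Liouville structure of a Stein manifold depends, up to exact
symplectomorphism, only on the complex structure \cite[Chapter~11]{ciel12}.
Symplectic cohomology is invariant under such maps~\cite{seid08}. Since
$V\times\C^k$ is subcritical, we get $SH^*(W;\Z)=0$, and
Theorem~\ref{thm:main} applies. Here $W\simeq V$, so $2m\leq\dim V<n$. The proof
of Theorem~\ref{thm:kaehler} used only $SH^*(W;\Z)=0$ and $2m<n$. If
$k\geq\dim V-1$, then $n\geq 2\dim V-1\geq 4m-1$.
\end{proof}

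\begin{rem}
Suppose all Reeb orbits on the boundary of a Liouville domain are closed with
the same minimal period. Collapsing them produces a polarisation.
Theorem~\ref{thm:main}(a) can therefore be read as a Bott--Samelson theorem: a
subcritical or flexible domain with such a boundary is a Poincar\'e complex of
even dimension.
\end{rem}

\begin{rem}
In contrast with~\cite{gsz21}, our hypothesis on $W$ is symplectic, and we make
no claim about polarisations that are only homologically subcritical. For
$m\geq 4$ and $n\leq 4m-2$, Theorem~\ref{thm:kaehler} does not determine the
possible Fano fibres. That problem contains the classification of dual defective
manifolds.
\end{rem}

\begin{thebibliography}{99}

\bibitem{abse10}
M.~Abouzaid and P.~Seidel, An open string analogue of Viterbo functoriality,
\emph{Geom. Topol.} \textbf{14} (2010), 627--718.

\bibitem{bart70}
W.~Barth, Transplanting cohomology classes in complex-projective space,
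\emph{Amer. J. Math.} \textbf{92} (1970), 951--967.

\bibitem{bbfgk95}
G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler, O.~Gabber and L.~Kaup,
Rel\`evement de cycles alg\'ebriques et homomorphismes associ\'es en homologie
d'intersection, \emph{Ann. of Math. (2)} \textbf{141} (1995), 147--179.

\bibitem{bbd82}
A.~Beilinson, J.~Bernstein and P.~Deligne, Faisceaux pervers,
\emph{Ast\'erisque} \textbf{100} (1982).

\bibitem{bfs92}
M.~Beltrametti, M.~L.~Fania and A.~Sommese, On the discriminant variety of a
projective manifold, \emph{Forum Math.} \textbf{4} (1992), 529--547.

\bibitem{bsw92}
M.~Beltrametti, A.~Sommese and J.~Wi\'sniewski, Results on varieties with many
lines and their applications to adjunction theory, in: \emph{Complex Algebraic
Varieties}, Lecture Notes in Math. \textbf{1507}, Springer (1992), 16--38.

\bibitem{bici01}
P.~Biran and K.~Cieliebak, Symplectic topology on subcritical manifolds,
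\emph{Comment. Math. Helv.} \textbf{76} (2001), 712--753.

\bibitem{bije13}
P.~Biran and Y.~Jerby, The symplectic topology of projective manifolds with
small dual, arXiv:1107.0174.

\bibitem{ciel02}
K.~Cieliebak, Handle attaching in symplectic homology and the chord conjecture,
\emph{J. Eur. Math. Soc.} \textbf{4} (2002), 115--142.

\bibitem{ciel12}
K.~Cieliebak and Ya.~Eliashberg, \emph{From Stein to Weinstein and Back},
Amer. Math. Soc. (2012).

\bibitem{cioa18}
K.~Cieliebak and A.~Oancea, Symplectic homology and the Eilenberg--Steenrod
axioms, \emph{Algebr. Geom. Topol.} \textbf{18} (2018), 1953--2130.

\bibitem{dili19}
L.~Diogo and S.~Lisi, Symplectic homology of complements of smooth divisors,
\emph{J. Topol.} \textbf{12} (2019), 967--1030.

\bibitem{ein86}
L.~Ein, Varieties with small dual varieties I, \emph{Invent. Math.}
\textbf{86} (1986), 63--74.

\bibitem{ein85}
L.~Ein, Varieties with small dual varieties II, \emph{Duke Math. J.}
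\textbf{52} (1985), 895--907.

\bibitem{fuji87}
T.~Fujita, On polarized manifolds whose adjoint bundles are not semipositive,
in: \emph{Algebraic Geometry, Sendai 1985}, Adv. Stud. Pure Math. \textbf{10}
(1987), 167--178.

\bibitem{fuji90}
T.~Fujita, \emph{Classification Theories of Polarized Varieties}, Cambridge
University Press (1990).

\bibitem{gapo21}
S.~Ganatra and D.~Pomerleano, A log PSS morphism with applications to
Lagrangian embeddings, arXiv:1611.06849.

\bibitem{gsz21}
H.~Geiges, K.~Sporbeck and K.~Zehmisch, Subcritical polarisations of symplectic
manifolds have degree one, arXiv:2101.02068.

\bibitem{giro17}
E.~Giroux, Remarks on Donaldson's symplectic submanifolds, \emph{Pure Appl.
Math. Q.} \textbf{13} (2017), 369--388.

\bibitem{he13}
J.~He, Correlators and descendants of subcritical Stein manifolds,
arXiv:0810.4174.

\bibitem{hono13}
A.~H\"oring and C.~Novelli, Mori contractions of maximal length,
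arXiv:1201.4009.

\bibitem{kooc73}
S.~Kobayashi and T.~Ochiai, Characterizations of complex projective spaces and
hyperquadrics, \emph{J. Math. Kyoto Univ.} \textbf{13} (1973), 31--47.

\bibitem{koll96}
J.~Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer (1996).

\bibitem{lizh24}
C.~Li and Z.~Zhou, K\"ahler compactification of $\C^n$ and Reeb dynamics,
arXiv:2409.10275.

\bibitem{mcsa12}
D.~McDuff and D.~Salamon, \emph{$J$-holomorphic Curves and Symplectic
Topology}, 2nd ed., Amer. Math. Soc. (2012).

\bibitem{mcle14}
M.~McLean, Symplectic invariance of uniruled affine varieties and log Kodaira
dimension, \emph{Duke Math. J.} \textbf{163} (2014), 1929--1964.

\bibitem{mell99}
M.~Mella, Existence of good divisors on Mukai varieties, \emph{J. Algebraic
Geom.} \textbf{8} (1999), 197--206.

\bibitem{muka89}
S.~Mukai, Biregular classification of Fano $3$-folds and Fano manifolds of
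coindex~$3$, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{86} (1989),
3000--3002.

\bibitem{musi18}
E.~Murphy and K.~Siegel, Subflexible symplectic manifolds, \emph{Geom. Topol.}
\textbf{22} (2018), 2367--2401.

\bibitem{pss96}
S.~Piunikhin, D.~Salamon and M.~Schwarz, Symplectic Floer--Donaldson theory and
quantum cohomology, in: \emph{Contact and Symplectic Geometry}, Cambridge
University Press (1996), 171--200.

\bibitem{ritt13}
A.~Ritter, Topological quantum field theory structure on symplectic cohomology,
\emph{J. Topol.} \textbf{6} (2013), 391--489.

\bibitem{seid97}
P.~Seidel, $\pi_1$ of symplectic automorphism groups and invertibles in quantum
homology rings, \emph{Geom. Funct. Anal.} \textbf{7} (1997), 1046--1095.

\bibitem{seid08}
P.~Seidel, A biased view of symplectic cohomology, arXiv:0704.2055.

\bibitem{uebe19}
P.~Uebele, Periodic Reeb flows and products in symplectic homology,
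arXiv:1512.06208.

\bibitem{webe99}
A.~Weber, A morphism of intersection homology induced by an algebraic map,
\emph{Proc. Amer. Math. Soc.} \textbf{127} (1999), 3513--3516.

\bibitem{wisn90}
J.~Wi\'sniewski, On a conjecture of Mukai, \emph{Manuscripta Math.}
\textbf{68} (1990), 135--141.

\bibitem{wisn91}
J.~Wi\'sniewski, On contractions of extremal rays of Fano manifolds,
\emph{J. Reine Angew. Math.} \textbf{417} (1991), 141--157.

\bibitem{zhou21}
Z.~Zhou, Symplectic fillings of asymptotically dynamically convex manifolds I,
\emph{J. Topol.} \textbf{14} (2021), 112--182.

\bibitem{zhou26}
Z.~Zhou, Symplectic $\CP^n$ recognition and filling rigidity via Rabinowitz
Floer homology, arXiv:2611.23833.

\end{thebibliography}

\end{document}
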